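\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Undersampling for ICC groups]{A short proof of the undersampling
theorem for ICC groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a representation of an ICC group has a Parseval frame vector
of norm $1/\sqrt N$. Dutkay, Han and Picioroaga found $N$ strongly
disjoint Parseval frame vectors whose orbits under a given subgroup of
index $N$ are orthogonal bases, provided that the subgroup is normal and
has an element of infinite order. We give a short proof, which cuts two
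Hilbert spaces into $N$ pieces each and matches the pieces. It uses no
index theory, and it works for every subgroup of index $N$. We also give a
short proof of their parametrization of Parseval frame vectors by
operators in the commutant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Parseval frame expands vectors by the same formula as an orthonormal
basis, but it may be redundant. Frames go back to Duffin and Schaeffer
\cite{DS}, and their redundancy is what makes them useful in sampling and
signal processing. When a frame is the orbit of a vector under a group, one
can try to remove the redundancy by passing to a subgroup. This is called
undersampling.

\begin{definition}
Let $\pi$ be a unitary representation of a countable group $G$ on a
Hilbert space $\Hil$. A vector $\xi\in\Hil$ is a \emph{Bessel vector} if
its \emph{frame transform}
\[
\Theta_\xi x=\bigl(\ip{x}{\pi(g)\xi}\bigr)_{g\in G}
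\]
is a bounded operator from $\Hil$ to $\ell^2(G)$. It is a \emph{Parseval
frame vector} for $\Hil$ if $\Theta_\xi$ is an isometry.
\end{definition}

The operator theory of such frames was developed by Han and Larson
\cite{HL}, whose terminology we follow.

\begin{definition}
Parseval frame vectors $\xi_1,\dots,\xi_n$ for invariant subspaces
$\Hil_1,\dots,\Hil_n$ of $\Hil$ are \emph{strongly disjoint} if
$\xi_1\oplus\dots\oplus\xi_n$ is a Parseval frame vector for the external
direct sum $\Hil_1\oplus\dots\oplus\Hil_n$. The vectors $\xi_1,\xi_2$ are
\emph{unitarily equivalent} if some unitary $\Hil_1\to\Hil_2$ sends
$\pi(g)\xi_1$ to $\pi(g)\xi_2$ for all $g$.
\end{definition}

An infinite group is \emph{ICC} if all its conjugacy classes other than
$\{e\}$ are infinite. Dutkay, Han and Picioroaga proved the following
undersampling theorem for these groups.

\begin{theorem}[{\cite[Theorem 3.3]{DHP}}]\label{old}
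Let $\pi$ be a unitary representation of a countable ICC group $G$ on
$\Hil$, with a Parseval frame vector of norm $1/\sqrt N$. Let $H$ be a
normal ICC subgroup of index $N$ that contains an element of infinite
order. Then there are strongly disjoint Parseval frame vectors
$\eta_1,\dots,\eta_N$ for $\Hil$ such that each family
$\{\sqrt N\pi(h)\eta_j\mid h\in H\}$ is an orthonormal basis for $\Hil$.
\end{theorem}

The proof in \cite{DHP}, the only earlier one known to us, has four parts.
One basis is obtained from the Jones index and the classification of
modules over a $\mathrm{II}_1$ factor. It is then multiplied by functions
on $G/H$ that satisfy a cancellation identity. A spectral projection of an
element of infinite order provides a model of $\Hil$ on which these
functions act. Finally, a computation with frame transforms turns the
cancellation identity into strong disjointness.

Our proof replaces these parts by a single construction. We cut
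$\ell^2(H)$ into $N$ pieces with projections, cut $\Hil$ into $N$ pieces
along the cosets of $H$, and match the pieces by unitaries. Both
conclusions of the theorem are then read off from orthogonal
decompositions. No hypothesis on $H$ other than its index is needed.

Two ideas are retained from \cite{DHP}: the projection that models $\Hil$
is taken from the algebra of a subgroup, and the $N$ vectors differ by
roots of unity attached to the cosets. This use of the Fourier matrix is
also familiar from the construction of unitary bases for subfactors; see,
for instance, \cite[Section 3]{BG}.

Section \ref{general} gives a short proof of the other principal result of
\cite{DHP}, the parametrization of Parseval frame vectors. Section
\ref{subgroups} contains the undersampling theorem, Theorem \ref{main},
whose proof does not depend on Section \ref{general}. No result of
\cite{DHP} is used in either proof.

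\begin{definition}
Let $(\delta_g)_{g\in G}$ be the canonical basis of $\ell^2(G)$, and put
$\lambda(a)\delta_g=\delta_{ag}$ and $\rho(a)\delta_g=\delta_{ga^{-1}}$.
For $S\subset G$ we view $\ell^2(S)$ as a subspace of $\ell^2(G)$. For a
subgroup $K$, let $R(K)=\rho(K)''$ be the von Neumann algebra on
$\ell^2(G)$ generated by $\rho(K)$. We write
$\tau(x)=\ip{x\delta_e}{\delta_e}$.
\end{definition}

We need two textbook facts, due to Murray and von Neumann; see
\cite[Chapters 6 and 8]{KR}.
\begin{enumerate}
\item[(F1)] $R(G)=\lambda(G)'$, and $\tau$ is a tracial state on $R(G)$.
If $K\le G$ is ICC, then $R(K)$ is a $\mathrm{II}_1$ factor with trace
$\tau$.
\item[(F2)] In a $\mathrm{II}_1$ factor, the identity is a sum of $N$
mutually orthogonal projections of trace $1/N$ for every $N\ge1$, and
projections of equal trace are conjugate by a unitary of the factor.
\end{enumerate}
As in \cite{HL} and \cite{DHP}, the first step is to move into the regular
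representation. We include the standard argument.

\begin{proposition}\label{model}
Let $G$ be ICC, and let $\xi$ be a Parseval frame vector for $\Hil$. For
every projection $p\in R(G)$ with $\tau(p)=\|\xi\|^2$, the representation
$\pi$ is equivalent to the restriction of $\lambda$ to $p\ell^2(G)$.
\end{proposition}

\begin{proof}
The isometry $\Theta_\xi$ intertwines $\pi$ with $\lambda$. Its range
projection $P=\Theta_\xi\Theta_\xi^*$ therefore lies in $R(G)$, and
$\tau(P)=\|\Theta_\xi^*\delta_e\|^2=\|\xi\|^2$. By (F2) there is a unitary
$u\in R(G)$ with $uPu^*=p$. Then $u\Theta_\xi$ is the required
equivalence.
\end{proof}

\section{General theory: parametrization by the commutant}\label{general}

In this section $G$ is any countable group. We use three elementary
criteria from \cite{HL}. A Bessel vector $\eta$ is a Parseval frame vector
for $q\Hil$, where $q\in\pi(G)'$ is a projection, exactly when
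$\Theta_\eta^*\Theta_\eta=q$. Two Parseval frame vectors $\eta,\zeta$ for
invariant subspaces are strongly disjoint exactly when their frame
transforms have orthogonal ranges, that is,
$\Theta_\zeta^*\Theta_\eta=0$. They are unitarily equivalent exactly when
their Gram matrices $\Theta_\eta\Theta_\eta^*$ and
$\Theta_\zeta\Theta_\zeta^*$ agree.

\begin{theorem}\label{param}
Let $q_1,\dots,q_n\in\pi(G)'$ be projections, and let $\xi_1,\dots,\xi_n$
be strongly disjoint Parseval frame vectors for $q_1\Hil,\dots,q_n\Hil$
with $\sum_i\|\xi_i\|^2=1$. The formula
\[
\eta=u_1\xi_1+\dots+u_n\xi_n,\qquad u_i\in\pi(G)'q_i,
\]
is a bijection between rows $(u_1,\dots,u_n)$ and Bessel vectors $\eta$.
Moreover:
\begin{enumerate}
\item[(i)] For a projection $q\in\pi(G)'$, the vector $\eta$ is a Parseval
frame vector for $q\Hil$ if and only if $\sum_iu_iu_i^*=q$. In that case
$qu_i=u_i$ for all $i$.
\item[(ii)] Parseval frame vectors $\eta,\zeta$ for invariant subspaces,
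with rows $(u_i)$ and $(v_i)$, are strongly disjoint if and only if
$\sum_iv_iu_i^*=0$. They are unitarily equivalent if and only if
$u_i^*u_j=v_i^*v_j$ for all $i,j$.
\end{enumerate}
\end{theorem}

\begin{proof}
A Parseval frame of unit vectors is an orthonormal basis. Hence
$W\delta_g=\bigoplus_i\pi(g)\xi_i$ defines a unitary intertwiner
$W\colon\ell^2(G)\to\bigoplus_iq_i\Hil$. The rows $u=(u_1,\dots,u_n)$ are
exactly the bounded intertwiners $\bigoplus_iq_i\Hil\to\Hil$. The bounded
intertwiners $T\colon\ell^2(G)\to\Hil$ correspond bijectively to Bessel
vectors, through $\eta=T\delta_e$ and $T=\Theta_\eta^*$. So the equation
$\Theta_\eta^*=uW$ defines a bijection between rows and Bessel vectors,
and $\eta=uW\delta_e=\sum_iu_i\xi_i$. Now
\[
\Theta_\zeta^*\Theta_\eta=vu^*,\qquad
\Theta_\eta\Theta_\eta^*=W^*u^*uW,
\]
and the three criteria give the stated equivalences. Finally,
$u_iu_i^*\le q$ implies $qu_i=u_i$.
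\end{proof}

\begin{remark}
This contains \cite[Theorems 2.6 and 2.7]{DHP}. There $n=N+1$,
$q_1=\dots=q_N=1$ and $\|\xi_{N+1}\|^2=1-N\|\xi_1\|^2$. The squared norms
add up to $1$ because, for $i\le N$,
\[
\|\xi_i\|^2=\sum_g|\ip{\xi_i}{\pi(g)\xi_1}|^2
=\sum_g|\ip{\pi(g^{-1})\xi_i}{\xi_1}|^2=\|\xi_1\|^2.
\]
The orthonormal basis behind $W$ is used in \cite{DHP} too. What we avoid
is the dilation of $\eta$ to a frame vector for all of $\Hil$, its
completion to a second strongly disjoint tuple, and the separate
computations for uniqueness, disjointness and equivalence.
\end{remark}

\section{Parseval frames and finite-index subgroups}\label{subgroups}

We now prove Theorem \ref{old}, with all conditions on the subgroup
removed except its index.

\begin{theorem}\label{main}
Let $\pi$ be a unitary representation of a countable ICC group $G$ on
$\Hil$, with a Parseval frame vector of norm $1/\sqrt N$. Let $H$ be any
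subgroup of index $N$. Then there are strongly disjoint Parseval frame
vectors $\eta_1,\dots,\eta_N$ for $\Hil$ such that each family
$\{\sqrt N\pi(h)\eta_j\mid h\in H\}$ is an orthonormal basis for $\Hil$.
\end{theorem}

\begin{proof}
Let $Ha_1,\dots,Ha_N$ be the right cosets of $H$, and let $K\le H$ be the
kernel of the action of $G$ on them. (If $H$ is normal, then $K=H$.) The
subgroup $K$ is normal and has finite index. It is ICC, because the
$G$-conjugacy class of an element of $K$ is a finite union of conjugates
of its $K$-conjugacy class. So $R(K)$ is a $\mathrm{II}_1$ factor. Since
$Ha_kK=Ha_k$, each subspace $\ell^2(Ha_k)$, and in particular $\ell^2(H)$,
reduces $R(K)$.

\emph{Cutting.} Choose mutually orthogonal projections
$p_1,\dots,p_N\in R(K)$ of trace $1/N$, with sum $1$, and put $p=p_1$. By
Proposition \ref{model} we may assume that $\Hil=p\ell^2(G)$ and that
$\pi$ is the restriction of $\lambda$. We have the orthogonal
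decompositions
\begin{equation}\label{cut}
\ell^2(H)=\bigoplus_{k=1}^Np_k\ell^2(H),\qquad
\Hil=\bigoplus_{k=1}^Np\ell^2(Ha_k).
\end{equation}

\emph{Matching.} The right translation $r_k=\rho(a_k)^*$ maps $\ell^2(H)$
onto $\ell^2(Ha_k)$, and it normalizes $R(K)$ because $K$ is normal. Thus
$r_kp_kr_k^*$ is a projection in $R(K)$ of trace $1/N$. By (F2), some
unitary $v_k\in R(K)$ conjugates it to $p$. The unitary $u_k=v_kr_k$
commutes with $\lambda(G)$ and satisfies
\[
u_kp_k=pu_k,\qquad u_k\ell^2(H)=\ell^2(Ha_k).
\]
Hence $u_k$ maps $p_k\ell^2(G)$ onto $\Hil$, and maps $p_k\ell^2(H)$ onto
$p\ell^2(Ha_k)$. From $\sum_kp_k=1$ and \eqref{cut}, respectively, we
conclude:
\begin{enumerate}
\item[(a)] $f\mapsto(u_1p_1f,\dots,u_Np_Nf)$ is a unitary from $\ell^2(G)$
onto $\Hil^N$;
\item[(b)] $f\mapsto\sum_kc_ku_kp_kf$ is a unitary from $\ell^2(H)$ onto
$\Hil$, for any scalars $c_k$ of modulus one.
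\end{enumerate}

\emph{The vectors.} Let $\omega=e^{2\pi i/N}$ and define
\[
\eta_j=\frac1{\sqrt N}\sum_{k=1}^N\omega^{jk}u_kp_k\delta_e,
\qquad\text{so that}\qquad
\pi(g)\eta_j=\frac1{\sqrt N}\sum_{k=1}^N\omega^{jk}u_kp_k\delta_g .
\]
By (b), $\{\sqrt N\pi(h)\eta_j\mid h\in H\}$ is an orthonormal basis for
$\Hil$. The unitary in (a), followed by the unitary matrix
$(\omega^{jk}/\sqrt N)_{j,k}$ acting on $\Hil^N$, sends $\delta_g$ to
$\pi(g)\eta_1\oplus\dots\oplus\pi(g)\eta_N$. These vectors therefore form
an orthonormal basis for $\Hil^N$. Parseval's identity for vectors in the
$j$-th summand shows that $\eta_j$ is a Parseval frame vector for $\Hil$,
and the $\eta_j$ are strongly disjoint by definition.
\end{proof}

\begin{remark}
Theorem \ref{main} also contains the single-vector statement
\cite[Proposition 3.1]{DHP}. It covers cases that Theorem \ref{old} does
not, such as non-normal subgroups of finite index in a free group of rank
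two, and the alternating subgroup of the group of finitely supported
permutations of $\mathbb N$, in which every element has finite order.
\end{remark}

\begin{remark}
By (a), the vectors $\zeta_k=u_kp_k\delta_e$ are strongly disjoint
Parseval frame vectors for $\Hil$, each of squared norm $1/N$. By Theorem
\ref{param} and (b), whenever $|c_1|=\dots=|c_N|=1$ the vector
$N^{-1/2}\sum_kc_k\zeta_k$ is a Parseval frame vector whose $H$-orbit is
an orthogonal basis. Two such vectors are unitarily equivalent only if
their coefficient sequences are proportional. For $N\ge2$ we thus obtain
uncountably many inequivalent Parseval frames that undersample to
orthogonal bases. The corresponding statement for Riesz bases is
\cite[Remark 3.7]{DHP}.
\end{remark}

The extra conditions on $H$ also disappear from
\cite[Proposition 3.6]{DHP}, by the grouping argument given there.

\begin{corollary}
Let $G$ be a countable ICC group with a subgroup $H$ of index $N$. Suppose
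that $\pi$ has a Parseval frame vector of squared norm $M/N$, where $M$ is
a positive integer. Then $\pi$ has $\lfloor N/M\rfloor$ strongly disjoint
Parseval frame vectors, each with an orthogonal $H$-orbit.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the restriction $\sigma$ of $\lambda$ to
$p\ell^2(G)$, where $p\in R(G)$ is a projection of trace $1/N$; here
$p\delta_e$ is a Parseval frame vector. Take the direct sums of
$\lfloor N/M\rfloor$ disjoint blocks of $M$ of the resulting vectors.
These are strongly disjoint Parseval frame vectors for
$\sigma^{\oplus M}$, with orthogonal $H$-orbits and squared norm $M/N$. By
Proposition \ref{model}, $\sigma^{\oplus M}$ is equivalent to $\pi$.
\end{proof}

\end{document}
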